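\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{Exact Models of Intuitionistic Logic in the Weihrauch Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{\mathbb{N}}
\def\Baire{{\IN^\IN}}
\def\WW{\mathcal{W}_{\rm ptW}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\dom{\mathrm{dom}}
\def\Th{\mathrm{Th}}
\def\Up{\mathrm{Up}}
\def\enc{\mathrm{enc}}
\def\dec{\mathrm{dec}}
\def\IPC{\mathsf{IPC}}
\def\KC{\mathsf{KC}}
\def\LPO{\mathsf{LPO}}
\def\LLPO{\mathsf{LLPO}}
\def\WKL{\mathsf{WKL}}
\def\RT{\mathsf{RT}}
\def\NON{\mathsf{NON}}
\def\DNC{\mathsf{DNC}}
\def\leqT{\leq_{\rm T}}
\def\equivT{\equiv_{\rm T}}
\def\leqW{\leq_{\rm W}}
\def\equivW{\equiv_{\rm W}}
\def\zero{\widehat{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
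\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Brattka and Gherardi proved that the parallelized total Weihrauch degrees,
with an artificial top element, form a Brouwer algebra whose theory is Jankov
logic. We prove that the theory becomes exactly intuitionistic propositional
logic when the top element is replaced by any problem above $\lim''$, or by
Ramsey's theorem for pairs. We also prove a dichotomy for all intervals of the
algebra. A countable interval is the algebra of upsets of a well partial order,
and we determine which orders occur. Every uncountable interval has an initial
segment whose theory is intuitionistic logic. It follows that the algebra is
not dense, has no second smallest element and is not isomorphic to the Medvedev
algebra. This answers three questions of Brattka and Gherardi.
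\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weihrauch complexity compares theorems by the uniform computational difficulty
of the problems they pose; see the survey \cite{BGP21}. It is natural to ask
whether the resulting degrees give a semantics for intuitionistic propositional
logic $\IPC$. Higuchi and Pauly \cite{HP13} showed that neither the Weihrauch
lattice nor its parallelized version is a Brouwer algebra. Brattka and Gherardi
\cite{BG20} then obtained a Brouwer algebra $\WW$ by applying completion before
parallelization. Its bottom element $1$ consists of the computable problems, and
its top element $\infty$ is added by hand. Its theory is not $\IPC$ but Jankov
logic $\KC$, which adds the axiom $\neg A\vee\neg\neg A$.

The Medvedev and Muchnik lattices have the same defect, and there it is repaired
by lowering the top element. Skvortsova \cite{Skv88} found an initial segment of
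the Medvedev lattice with theory $\IPC$, and Sorbi and Terwijn \cite{ST12} found
one in the Muchnik lattice. Kuyper \cite{Kuy13,Kuy14} gave more natural examples,
and Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{GSSSS26} recently treated the
Dyment lattices. Since the Medvedev algebra embeds into $\WW$ \cite{BG20},
Skvortsova's theorem yields some degree $f$ with $\Th[1,f]=\IPC$. That degree is
built for the purpose, and its problem ignores its input.

In this article we show that no special choice is needed:
\[\Th[1,f]=\IPC\quad\text{for every $f$ with }\lim{}''\leq f<\infty.\]
The same holds when $f$ is Ramsey's theorem $\RT^n_k$ for any $n,k\geq2$. More
generally, for every $g<\infty$ the interval $[g,f]$ has theory $\IPC$ for all
sufficiently large $f<\infty$ (Theorem~\ref{thm:exact}). Some lower bound on $f$
is needed, as the statement fails for the non-computability problem $\NON$. We do
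not know whether $\lim''$ can be lowered to $\LPO$.

Our second result covers all intervals (Theorem~\ref{thm:dichotomy}). The
countable ones can be listed up to isomorphism. Every other interval $[g,f]$
contains an $h$ with $\Th[g,h]=\IPC$, and its own theory lies between $\IPC$ and
$\KC$. Brattka and Gherardi asked whether $\WW$ is isomorphic to the Medvedev
algebra, whether it has a second smallest degree, and whether it is dense. All
three answers are negative. The last one contrasts with the theorem of Lempp,
Miller, Pauly, Soskova and Valenti \cite{LMPSV} that the pointed Weihrauch degrees
are dense. The closest earlier results concern the Medvedev lattice. Terwijn
\cite{Ter08} proved that its intervals are finite Boolean algebras or have size
$2^{2^{\aleph_0}}$, and Kuyper \cite{Kuy14} proved that its initial segments with
more than two elements have theory contained in $\KC$. We extend Kuyper's theorem
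to all infinite intervals.

In section~\ref{sec:hereditary} we give a normal form for the degrees of $\WW$,
in which the Turing degrees below an input act as a Kripke frame. In
section~\ref{sec:segment} we construct a suitable frame of this kind, and in
section~\ref{sec:exact} we derive the first result.
Sections~\ref{sec:countable} and~\ref{sec:uncountable} treat countable and
uncountable intervals. We close with the cases that remain open.

\section{Intervals and Hereditary Problems}
\label{sec:hereditary}

We write $\zero$ for the zero sequence, $np$ for concatenation, and
$nA:=\{np:p\in A\}$. Let $\varphi_i:\In\Baire\to\Baire$ be the $i$--th Turing
functional with its natural domain. Let $\iota$ be an index of the identity, and
let $k*i$ be an index of $\varphi_k\circ\varphi_i$, computed from $k$ and $i$. By
$\Phi_q$ we denote the continuous function with code $q\in\Baire$. The finite or
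infinite sequence $r-1$ arises from $r\in\Baire$ by deleting all zeros and
decreasing the other entries by one. Every machine can \emph{pad} its output, that
is, write an infinite $r$ such that $r-1$ is the original output.

Every Weihrauch degree contains a problem $f:\In\Baire\mto\Baire$. On the level of
names, its completion $\overline f$ is the total problem whose solutions at $p$
are those $r$ for which $p-1\in\dom(f)$ implies $r-1\in f(p-1)$. The
parallelization $\widehat f$ solves a sequence of instances of $f$. We write
$f\leq g$ for $f\leqW\widehat{\overline g}$. By \cite[Section~8]{BG20} the
degrees of $\leq$, together with $\infty$, form a Brouwer algebra $\WW$ with
theory $\KC$. We denote its supremum by $\sqcup$ and its implication by
$\Rrightarrow$.

In a Brouwer algebra, conjunction is interpreted by the supremum, disjunction by
the infimum and $\bot$ by the top element. The \emph{theory} consists of the
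formulas that always take the bottom value. An interval $[g,f]$ is a Brouwer
algebra with implication $g\sqcup(a\Rrightarrow b)$. For a partial order $P$, the
upsets of $P$ under reverse inclusion form a Brouwer algebra $\Up(P)$. The
formulas valid in $\Up(T)$ for all finite trees $T$ are exactly those of $\IPC$
\cite[Chapter~2]{CZ97}.

\begin{fact}[Intervals]
\label{fact:intervals}
Let $g\leq h\leq f$.
\begin{enumerate}
\item The map $a\mapsto h\sqcup a$ is a homomorphism from $[g,f]$ onto $[h,f]$.
      Hence $\Th[g,f]\In\Th[h,f]$.
\item If $\Th[g,h]=\IPC$, then $\Th[g,f]\In\KC$.
\end{enumerate}
\end{fact}

For (1) see \cite[Lemma~4]{Skv88}. For (2), note that a formula without $\bot$ and
$\neg$ is evaluated in the same way in $[g,h]$ and in $[g,f]$. By Jankov's theorem
\cite{Jan68}, an intermediate logic that contains no such formula outside of
$\IPC$ is contained in $\KC$.

\begin{definition}[Hereditary problems]
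A total problem $F:\Baire\mto\Baire$ is \emph{hereditary} if there is a computable
\emph{restriction map} that sends $(p,i,x)$ with $p\in\dom(\varphi_i)$ and
$x\in F(p)$ to a point of $F(\varphi_i(p))$. For total problems we write
$F\preceq G$ if a computable map sends each $\langle p,y\rangle$ with $y\in G(p)$
to a point of $F(p)$. We say that $s$ \emph{solves $F$ at $p$} if $F(p)$ contains
an $s$--computable point.
\end{definition}

\begin{proposition}[Normal form]
\label{prop:normal}
Every degree other than $\infty$ contains a hereditary problem. If $F$ is total
and $G$ is hereditary, then $F\leq G\iff F\leqW G\iff F\preceq G$. For hereditary
$F,G$ the supremum, infimum and implication are given by the hereditary problems
\begin{align*}
(F\wedge G)(p)&:=\langle F(p)\times G(p)\rangle,\qquad
(F\vee G)(p):=0F(p)\cup1G(p),\\
(F\Rightarrow G)(p)&:=\{q:\Phi_q(ix)\in G(\varphi_i(p))
   \text{ whenever $p\in\dom(\varphi_i)$, $x\in F(\varphi_i(p))$}\}.
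\end{align*}
\end{proposition}
\begin{proof}
Let $f^\sharp(p)$ consist of all $\langle r_0,r_1,\ldots\rangle$ such that
$r_e-1\in f(\varphi_e(p))$ whenever $\varphi_e(p)\in\dom(f)$. This problem is
hereditary via $(r_e)_e\mapsto(r_{e*i})_e$. Querying the padded outputs of all
$\varphi_e(p)$ shows $f^\sharp\leqW\widehat{\overline f}$. The converse holds
because an index of $\langle p_0,p_1,\ldots\rangle\mapsto p_n-1$ can be computed
from $n$.

For hereditary $G$, padding the outputs of the restriction map shows
$G^\sharp\preceq G$. Hence $\widehat{\overline G}\equivW G$. If $F\leqW G$ by a
reduction that queries $\varphi_i(p)$, then restriction along $i$ gives
$F\preceq G$. The converse is clear.

The claims on $\wedge$ and $\vee$ are immediate. The set $(F\Rightarrow G)(p)$ is
non-empty, since $\Phi_q(ix)$ may depend on $i$ alone. To restrict $q$ along $j$,
compute a code of $ix\mapsto\Phi_q((i*j)x)$. Let $H$ be hereditary. If
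$G\preceq F\wedge H$, then from $p$ and $z\in H(p)$ we compute a code of the map
that on input $ix$ restricts $z$ along $i$ and applies this reduction at
$\varphi_i(p)$. Thus $(F\Rightarrow G)\preceq H$. The converse follows by taking
$i=\iota$.
\end{proof}

From now on we identify hereditary problems with their degrees.

\section{An Initial Segment of the Turing Degrees}
\label{sec:segment}

Let $V_0:=\mathbb F_2$ and $V_{k+1}:=V_k\times V_k$. Let $\Lambda$ be the set of
all subspaces of the $V_k$, where $N\In V_k$ is identified with
$N\times N\In V_{k+1}$. This doubling is the one in von Neumann's construction of
a continuous geometry. Under inclusion $\Lambda$ is a lattice with least element
$0$, greatest element $\top$ and supremum $+$. The next proof is the order dual of
Kuyper's argument for splitting classes \cite[Section~5]{Kuy13}.

\begin{lemma}[Projection onto trees]
\label{lem:projection}
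For every finite tree $T$ there is a computable monotone map
$\mu:\Lambda\setminus\{\top\}\to T$ such that $\mu(0)$ is the root, and for all
$N$ and $u\geq\mu(N)$ there is an $N'\supseteq N$ with $\mu(N')=u$.
\end{lemma}
\begin{proof}
We first show that for $N\neq\top$ and $M_1,\ldots,M_r\not\In N$ there is an $N'$
with
\begin{equation}
\label{eq:split}
N\subsetneq N'\neq\top\quad\text{and}\quad N'+M_j=\top\text{ for all }j.
\end{equation}
We may assume that $\top$ is among the $M_j$. Passing to $V_{k+1}$ doubles
dimensions, so we may also assume that each $(M_j+N)/N$ has dimension greater than
$r$. Among the linear forms that vanish on $N$, a fraction less than $1/r$
vanishes on a given $M_j$. So one of them vanishes on no $M_j$, and its kernel
satisfies \eqref{eq:split}.

We build $\mu$ from finite monotone maps such that $M+M'=\top$ whenever $\mu(M)$
and $\mu(M')$ are incomparable. We start by mapping $0$ to the root.

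To add a given $N\neq\top$ to the domain, note that the values $\mu(M)$ with
$M\In N$ form a chain. Let $\mu(N)$ be the largest of them. Both invariants are
preserved.

To provide $N'$ for given $N$ and $u\geq\mu(N)$, apply \eqref{eq:split} to all
$M\not\In N$ in the current domain, and put $\mu(N'):=u$. These $M$ satisfy
$N'+M=\top$, so they are incomparable with $N'$. All other $M$ in the domain
satisfy $M\subsetneq N'$ and $\mu(M)\leq u$. So $N'$ is new and both invariants are
preserved. Alternating the two steps effectively gives $\mu$.
\end{proof}

We now realize the dual of $\Lambda$ as an initial segment of the Turing degrees.
Its existence follows from \cite{LL76}, but we also need control of double jumps.
The proof adapts the standard method of uniform trees \cite{Ler83}.

\begin{proposition}[Initial segment]
\label{prop:segment}
For every $c\in2^\IN$ with $\emptyset''\leqT c$ there are $d\in2^\IN$ and points
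$d_N$ for $N\in\Lambda$ with the following properties.
\begin{enumerate}
\item $d_0\equivT d$, the point $d_\top$ is computable, and
      $d_N\leqT d_M\iff M\In N$.
\item $d''\leqT c$.
\item Given $i$ with $d\in\dom(\varphi_i)$, the oracle $c$ finds an $N$ with
      $\varphi_i(d)\equivT d_N$. If $N\neq\top$, it also finds an index of a
      reduction $c\leqT\varphi_i(d)\oplus\emptyset''$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Trees.} A \emph{tree of rank $k$} is a computable map $S:V_k^*\to2^*$ that
preserves strict extension and incomparability of strings. Its \emph{paths} are
the limits $S(\alpha)$ for $\alpha\in V_k^\IN$, and we call $\alpha$ the
\emph{coordinates} of $S(\alpha)$. For a subspace $N$ we write $\alpha/N$ for the
sequence of cosets. A \emph{word} $w$ is a finite string of symbols $v$ and
$\xi+v$ with $v\in V_k$, and $w(a)$ arises by substituting $a$ for the variable
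$\xi$.

We use two operations. A \emph{stem} $\sigma\in V_k^*$ and a computable sequence
of words $w_m$ that begin with $\xi$ define the \emph{subtree}
\[S'(a_0\cdots a_{m-1}):=S(\sigma w_0(a_0)\cdots w_{m-1}(a_{m-1})).\]
Unless stated otherwise, $w_m=\xi$. \emph{Regrouping} gives the tree of rank $k+1$
that reads the coordinates of $S$ in pairs. For either operation, if
$S'(\alpha')=S(\alpha)$, then $\alpha'/N$ and $\alpha/N$ compute each other by
procedures that depend only on $N$ and on the data of the operation.

We construct trees $S_i$ of rank $i$, starting with the identity $S_0$. Stage $i$
has two steps.

\emph{First step.} Let $o(\nu)$ be the output of $\varphi_i$ on $S_i(\nu)$ after
$|S_i(\nu)|$ steps. If for some $\sigma$ the lengths $|o(\sigma\nu)|$ are bounded,
pass to the subtree with stem $\sigma$. Then $\varphi_i$ is undefined on all
paths. Otherwise write $\nu\sim\nu'$ if $o(\nu\pi)$ and $o(\nu'\pi)$ are
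compatible for all $\pi$. This relation is transitive, since we can extend $\pi$
to make the output of the middle string as long as we like. Put
\[N_\sigma:=\{v\in V_i:\sigma w(0)\sim\sigma w(v)\text{ for all words }w\}.\]
Substituting $\xi+a$ for $\xi$ shows that $v\in N_\sigma$ holds if and only if
$\sigma w(a)\sim\sigma w(a+v)$ for all $w$, for any fixed $a$. So $N_\sigma$ is a
subspace. It grows with $\sigma$, and membership in it is $\Pi^0_1$. With
$\emptyset''$ we find a $\sigma$ such that $N:=N_\sigma$ has maximal dimension.
Then $N_\nu=N$ for all extensions $\nu$ of $\sigma$. Changing one entry at a time
gives
\begin{equation}
\label{eq:congruent}
\sigma\nu\sim\sigma\nu'\quad\text{whenever }\nu/N=\nu'/N.
\end{equation}

Let $\nu$ extend $\sigma$, let $a+b\notin N$, and let $w$ be a word. We claim that
$w$ has an extension $\tilde w$ such that $o(\nu\tilde w(a))$ and
$o(\nu\tilde w(b))$ are incompatible. Since $a+b\notin N_{\nu w(a)}$, there is a
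word $w'$ with $\nu w(a)w'(a)\not\sim\nu w(a)w'(b)$. The string $\nu w(b)w'(b)$ is
inequivalent to one of these two. So either $ww'$, or $w$ followed by the constant
word $w'(b)$, yields $\tilde w$ after appending further constants.

By the claim we can search successively for words $w_m$ that begin with $\xi$ and
have the following property. For each of the finitely many strings
$\nu=\sigma w_0(a_0)\cdots w_{m-1}(a_{m-1})$, all outputs $o(\nu w_m(a))$ are
longer than $m$, and they are incompatible for $a$ in different cosets of $N$.
Pass to the subtree $S'$ given by $\sigma$ and these words.

Now $x:=\varphi_i(S'(\alpha))$ is defined for every $\alpha$. By
\eqref{eq:congruent} it depends only on $\alpha/N$, so $\alpha/N$ computes $x$.
Conversely, given representatives of the first $m$ cosets of $\alpha/N$, the next
coset consists of exactly those $a$ whose output is a prefix of $x$. So $x$
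computes $\alpha/N$.

\emph{Second step.} Let $e_1,\ldots,e_{2^i}$ be the standard basis of $V_i$. Pass
to the subtree with stem $(c(i)e_1)\cdots(c(i)e_{2^i})$ and regroup. The result is
$S_{i+1}$.

\emph{Verification.} Let $d$ be the unique common path of the trees, and write
$d=S_k(\alpha_k)$. For $N\In V_k$ put $d_N:=\alpha_k/N$. Its Turing degree does
not depend on $k$. The construction is computable in $c$ and decides whether
$\varphi_i(d)$ is defined. This gives (2) and the first half of (3).

Suppose that stage $i$ found $N\neq\top$. The oracle $c$ finds $S_{i+1}$, the bits
$c(0),\ldots,c(i)$ and a reduction of $\alpha_{i+1}/N$ to $\varphi_i(d)$. Given
$S_j$ and $\alpha_j/N$, the oracle $\emptyset''$ can carry out the first step of
stage $j$ and translate $\alpha_j/N$ into the new coordinates. As $N\neq V_j$, the
first $2^j$ of the resulting cosets vanish if and only if $c(j)=0$. This yields
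$c(j)$, $S_{j+1}$ and $\alpha_{j+1}/N$. Iterating proves (3).

In (1) only one implication needs proof. Let $M\not\In N$ be subspaces of $V_k$,
and suppose $\varphi_e(\alpha_k/M)=\alpha_k/N$. Choose $i\geq k$ such that
$\varphi_i(S_k(\alpha))$ is defined if and only if $\varphi_e(\alpha/M)=\alpha/N$.
Then $\varphi_i$ is defined on $d$, and hence on all paths of $S_{i+1}$. But
$S_{i+1}$ has two paths whose coordinates agree modulo $M$ and differ modulo $N$.
The same holds for their coordinates in $S_k$, which is a contradiction.
\end{proof}

\section{Exact Models of Intuitionistic Logic}
\label{sec:exact}

We look for an oracle relative to which $F$ is trivial at computable inputs and
equally hard at all other inputs below $d$.

\begin{proposition}[Criterion]
\label{prop:criterion}
Let $G\preceq F$ be hereditary, and let $c,d$ be as in
Proposition~\ref{prop:segment}. Suppose that some $s$ with $c\leqT s$ has the
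following properties.
\begin{enumerate}
\item $s$ solves $G$ at $d$, and $s$ solves $F$ at $\zero$.
\item $s$ does not solve $F$ at any non-computable $x\leqT d$.
\item A point of $F(d)$ can be computed uniformly from $s$, an index $i$ such that
      $x=\varphi_i(d)$ is non-computable, and any point of $F(x)$.
\end{enumerate}
Then $\Th[G,F]=\IPC$.
\end{proposition}
\begin{proof}
Let $T$ be a finite tree and $\mu$ as in Lemma~\ref{lem:projection}. Add a new
greatest element $\top$ to $T$, and put $\mu(\top):=\top$. For $p\leqT d$ let
$\tau(p):=\mu(N)$, where $p\equivT d_N$. Then $x\leqT p$ implies
$\tau(x)\geq\tau(p)$, and every $u\geq\tau(p)$ equals $\tau(x)$ for some
$x\leqT p$. Moreover, $s$ decides whether $\varphi_i(d)$ is defined, and if so it
computes $\tau(\varphi_i(d))$. For $U\in\Up(T)$ put
\[H_U(p):=0F(p)\cup1\{is:\varphi_i(d)=p\text{ and }\tau(p)\in U\cup\{\top\}\}.\]
This problem is hereditary, and $G\preceq H_U\preceq F$ by (1). We show that
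$U\mapsto H_U$ is a Brouwer algebra embedding into $[H_T,F]$. In the reductions
below, a given point of $0F(p)$ can simply be passed on, so we only discuss points
$1is$.

If $U\supseteq V$, then $H_U(p)\supseteq H_V(p)$ and hence $H_U\preceq H_V$. We
have $H_{U\cap V}\equiv H_U\wedge H_V$, because $1is\in H_U(p)$ and
$1js\in H_V(p)$ imply $1is\in H_{U\cap V}(p)$. We have
$H_{U\cup V}\equiv H_U\vee H_V$, because $\tau(p)$ can be computed from $1is$. If
$\tau(p)=\top$, then $s$ finds a $k$ with $\varphi_k(\zero)=\varphi_i(d)$, since
$d''\leqT s$. Restricting a point of $F(\zero)$ along $k$ shows
$H_\emptyset\equiv F$.

Let $W$ be the implication $U\to V$ in $\Up(T)$. Since $U\cap W\In V$, we get
$H_V\preceq H_U\wedge H_W$, and hence $H_T\wedge(H_U\Rightarrow H_V)\preceq H_W$.
For the converse, let $1is\in H_T(p)$ and $q\in(H_U\Rightarrow H_V)(p)$. If
$\tau(p)\in W\cup\{\top\}$, output $1is$. Otherwise there is a $u\geq\tau(p)$ in
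$U\setminus V$. Use $s$ to find a $k$ such that $x:=\varphi_k(p)$ is defined and
$\tau(x)=u$. Then $1(k*i)s\in H_U(x)$, so $q$ yields a point of $H_V(x)=0F(x)$. By
(3) we obtain a point of $F(d)$, and we restrict it to a point of $F(p)$.

Finally, let $u\in U\setminus V$ and $\tau(x)=u$. Then $s$ computes $x$ and solves
$H_U$ at $x$, but by (2) it does not solve $H_V$ at $x$. So the map is injective.
By Fact~\ref{fact:intervals} we obtain
$\Th[G,F]\In\Th[H_T,F]\In\Th(\Up(T))$ for all finite trees $T$.
\end{proof}

The $n$--th jump $f^{(n)}$ of a problem $f$ receives its input as an $n$--fold
limit \cite{BGP21}. Thus $\lim^{(n-1)}$ is Weihrauch equivalent to the hereditary
problem $p\mapsto p^{(n)}$. The jump $\WKL^{(n)}$ of weak K\H{o}nig's lemma is
Weihrauch equivalent to the hereditary problem
\begin{equation}
\label{eq:WKL}
p\mapsto\{\langle p^{(n)},y\rangle:y\in\DNC_2(p^{(n)})\},
\end{equation}
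where $\DNC_2(q)$ is the set of $\{0,1\}$--valued functions that are diagonally
non-computable relative to $q$.

\begin{theorem}[Exact models]
\label{thm:exact}
We have $\Th[g,f]=\IPC$ in each of the following cases, where $n\geq2$.
\begin{enumerate}
\item $g\leq\lim^{(n-1)}$ and $\lim^{(n)}\leq f<\infty$.
\item $g\leq\lim^{(n-1)}$ and $f\equiv\WKL^{(n)}$.
\item $g<\infty$ and $g^+\leq f<\infty$, for a suitable degree $g^+<\infty$ that
      depends only on $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G,F$ be hereditary representatives of $g,f$. In (1) and (2) we may assume
$G(p)=\{p^{(n)}\}$ by Fact~\ref{fact:intervals}. Choose $c$ that computes
$\emptyset''$ and solves $F$ at $\zero$, and take $d$ from
Proposition~\ref{prop:segment}. For non-computable $x=\varphi_i(d)$ we have
\[c\leqT x\oplus\emptyset''\leqT x''\leqT d''\leqT c,\]
and $c$ finds indices of these reductions from $i$. In (1) and (2) put
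$b:=c^{(n-2)}$. Then $x^{(n)}\equivT b\equivT d^{(n)}$ with the same uniformity.
We verify the hypotheses of Proposition~\ref{prop:criterion}.

(1) From $c$, $i$ and a point of $F(x)$ we can compute $x^{(n+1)}$, and hence
$b'$. Fix $y\in F(d)$. By Friedberg's jump inversion theorem \cite{Fri57},
relativized to $b$, there is an $s$ with $b\leqT s$ and
$s'\equivT s\oplus b'\equivT y\oplus b'$. Then $s$ does not compute $b'$, while
$s\oplus b'$ computes $y$. So $s$ has all three properties.

(2) Let $F$ be the problem \eqref{eq:WKL} and $s:=b$. The set $\DNC_2(x^{(n)})$
has no $b$--computable point. Moreover, $c$ finds an index of
$d^{(n)}\leqT x^{(n)}$, and this index converts points of $F(x)$ into points of
$F(d)$.

(3) Choose $\gamma(p)\in G(p)$ for all $p$. Let $g^+(p)$ be the Turing jump of
$\langle p'',\langle q_0,q_1,\ldots\rangle\rangle$, where
$q_k:=\gamma(\varphi_k(p''))$ if this is defined, and $q_k:=\zero$ otherwise. Then
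$g\leq g^+$. Put $b:=\langle c,\gamma(d)\rangle$. The oracle $c$ finds indices of
$c$ and of $d$ relative to $x''$. So from $c$, $i$ and a point of $F(x)$ we can
again compute $b'$, and we continue as in (1).
\end{proof}

Brattka and Rakotoniaina \cite{BR17} proved $\widehat{\RT^n_k}\equivW\WKL^{(n)}$
for $n\geq1$ and $k\geq2$. Hence $\RT^n_k\equiv\WKL^{(n)}$ in $\WW$. Closed choice
$\mathsf C_{\Baire}$ on Baire space lies above all $\lim^{(n)}$ \cite{BGP21}.

\begin{corollary}[Natural examples]
We have $\Th[1,f]=\IPC$ for $f=\lim''$, for $f=\mathsf C_{\Baire}$, and for
$f=\RT^n_k$ with $n,k\geq2$.
\end{corollary}

It is not enough for $f$ to be discontinuous. Let $\NON(p):=\{q:q\not\leqT p\}$.

\begin{proposition}[Non-computability]
\label{prop:NON}
The theory of $[1,\NON]$ contains the formula
\[(\neg A_0\to\neg A_1\vee\neg A_2)\to
  (\neg A_0\to\neg A_1)\vee(\neg A_0\to\neg A_2),\]
which is not in $\IPC$.
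\end{proposition}
\begin{proof}
The formula fails in the tree that consists of a root and three leaves. For a
Turing invariant set $X$ let $N_X(p):=\{q:p\notin X\text{ or }q\not\leqT p\}$.
This problem is hereditary via $q\mapsto\langle p,q\rangle$, and
$N_{\Baire}=\NON$.

Let $H$ be hereditary and $X:=\{p:p\text{ solves $H$ at }p\}$. Then
$(H\Rightarrow N_Y)\equiv N_{X\cap Y}$. Indeed,
$(H\Rightarrow N_Y)(p)\In N_{X\cap Y}(p)$, and pairing shows
$N_Y\preceq H\wedge N_{X\cap Y}$. So all negations have the form $N_X$, and it
suffices to prove
\[N_{Y\setminus X}\vee N_{Z\setminus X}\preceq(N_X\Rightarrow N_Y\vee N_Z).\]
Let $q$ be a solution of the right-hand side at $p$. As $N_X(p)$ is dense, we can
find a string $\sigma$ such that $\Phi_q$ writes a first digit $j\in\{0,1\}$ on
input $\iota\sigma$. We output $jq$. Say $j=0$. If $p\in Y\setminus X$, then
$\sigma\zero\in N_X(p)$. So $q$ computes a point of $N_Y(p)$, and $q\not\leqT p$
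as required.
\end{proof}

\section{Countable Intervals}
\label{sec:countable}

Fix hereditary problems $G\preceq F$. A \emph{state} is a point
$s=\langle p_s,y_s,z_s\rangle$ with $y_s\in G(p_s)$ and arbitrary $z_s$. We
preorder the states by
\[s\trianglelefteq t:\iff s\leqT t\text{ and }p_t\leqT p_s.\]
A state $s$ \emph{solves} a hereditary problem $H$ if it solves $H$ at $p_s$. This
property passes upwards along $\trianglelefteq$, and from $H$ to every
$H'\preceq H$. Let $B$ be the set of states that do not solve $F$.

Given a family $(s_n)_{n\in I}$ of states with $I\In\IN$, we define
\[L_n(p):=\{nis_n:\varphi_i(p_{s_n})=p\},\qquad
  F_I(p):=0F(p)\cup1\bigcup_{n\in I}L_n(p).\]
The points of $L_n(p)$ are called \emph{labels}. A label $\ell=nis_n$ computes $p$
and a point of $G(p)$, and it restricts along $k$ to $\ell|_k:=n(k*i)s_n$. So
$F_I$ is hereditary, with a restriction map that does not depend on the family,
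and $G\preceq F_I\preceq F$.

\begin{definition}[Tame sets]
A set $\CC$ of states is \emph{tame} if there are a finite family $(s_n)_{n\in I}$
in $\CC$ and a computable $\Psi$ such that $\Psi(s)\in F_I(p_s)$ for all
$s\in\CC$. Otherwise $\CC$ is \emph{wild}.
\end{definition}

This adapts a finiteness condition of Dyment \cite{Dym76} and of Sorbi and Terwijn
\cite{ST08}, which also underlies Terwijn's dichotomy \cite{Ter08}. We call a
partial order \emph{admissible} if it is countable, every upset is finitely
generated, and any two elements with a lower bound have a greatest lower bound.
The second condition says that it is a well partial order.

\begin{proposition}[Tame intervals]
\label{prop:tame}
Suppose that all sets of states are tame. Then $s\trianglelefteq t$ implies
$s\equivT t$ for $s,t\in B$. The partial order $P$ induced by
$(B,\trianglelefteq)$ is admissible, and $[G,F]\cong\Up(P)$.
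\end{proposition}
\begin{proof}
For hereditary $H\in[G,F]$ let $U_H$ be the upset of those $s\in B$ that solve
$H$. Clearly $H\preceq H'$ implies $U_{H'}\In U_H$. Conversely, let
$U_{H'}\In U_H$. Take $(s_n)_{n\in I}$ and $\Psi$ for the set of all states that
solve $H'$. Each $s_n$ solves $H$, since it lies in $U_{H'}$ or solves $F$. As $I$
is finite, we get $H\preceq F_I$. From $p$ and $z\in H'(p)$ we can compute a state
$\langle p,y,z\rangle$ that solves $H'$, and apply $\Psi$ to it. So
$F_I\preceq H'$, and hence $H\preceq H'$.

Let $U$ be an upset of $B$, and take $(s_n)_{n\in I}$ and $\Psi$ for $U$. No state
in $U$ solves $F$, so $\Psi$ produces a label on each of them. Hence the $s_n$
generate $U$, and $U=U_{F_I}$. This proves $[G,F]\cong\Up(P)$, and it shows that
all upsets are finitely generated.

Let $s\trianglelefteq t$ in $B$. Choose $y\in G(p_t)$ with $y\leqT s$. Let $\CC$
consist of the states $\langle p_t,y,z\rangle$, where $z$ differs from $t$ in
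finitely many places. All of them are equivalent to $t$, so the function $\Psi$
for $\CC$ produces labels on them. Fix a prefix $\sigma$ of such a $z$ that
determines the number $n$ of the label. Every extension of $\sigma$ is a prefix of
such a $z$. By running $\Psi$ on these extensions we can compute $s_n$ from
$\langle p_t,y\rangle$. Thus $t\equivT s_n\leqT s$.

It follows that a state $t\in B$ above $s$ is determined up to equivalence by the
degree of $p_t\leqT p_s$. Since $B$ is finitely generated, $P$ is countable.
Finally, let $u\trianglelefteq s,t$ in $B$. Put $p:=\langle p_s,p_t\rangle$ and
choose $y\in G(p)$ with $y\leqT u$. Then $\langle p,y,u\rangle$ lies in $B$, and
it is a greatest lower bound of $s$ and $t$.
\end{proof}

For the converse we use the theorem of Lachlan and Lebeuf \cite{LL76}: every
countable upper semilattice with a least element is isomorphic to an initial
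segment of the Turing degrees. A related characterization of the finite intervals
of the Muchnik lattice is due to Terwijn \cite{Ter12}.

\begin{proposition}[Realization]
\label{prop:realization}
For every admissible $P$ there is an interval of $\WW$ that is isomorphic to
$\Up(P)$.
\end{proposition}
\begin{proof}
The dual of $P$, with a new least and a new greatest element, is an upper
semilattice. So there is a $d$ such that the Turing degrees strictly between those
of $\zero$ and $d$ are dually isomorphic to $P$. Let $b:=d'''$ and
$X:=\{q:q\not\leqT b\}$. We define hereditary problems $G\preceq F$ by
\begin{align*}
G(p)&:=0X\cup1\{ib:\varphi_i(d)=p\text{ and }p<_{\rm T}d\},\\
F(p)&:=0X\cup1\{ib:\varphi_i(d)=p\text{ and $p$ is computable}\}.
\end{align*}
A state $s$ lies in $B$ if and only if $s\leqT b$ and $p_s$ is non-computable. In
that case $s\equivT b$ and $p_s<_{\rm T}d$. Hence $B$ induces $P$.

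It remains to show that every set $\CC$ of states is tame. Choose finitely many
$s_n\in\CC\cap B$ such that every state in $\CC\cap B$ is above one of them. Let
$s\in\CC$. If $y_s\in0X$, then $y_s\in F(p_s)$. Otherwise $y_s=1ib$. With $b$ we
can decide whether $p_s=\varphi_i(d)$ is computable, in which case again
$y_s\in F(p_s)$. We can also decide whether $p_s\leqT p_{s_n}$ for some $n$, and
in that case compute a label. If neither holds, then $s\notin B$. So
$s\not\leqT b$, and $0s\in F(p_s)$.
\end{proof}

\section{Uncountable Intervals}
\label{sec:uncountable}

We keep the notation of the previous section. For a family $(s_n)_{n\in I}$ we
write $p_n:=p_{s_n}$ and $E_n:=F_{I\setminus\{n\}}$. The following diagonalization
follows \cite{ST08,Ter08}.

\begin{lemma}[Independent states]
\label{lem:independent}
Suppose there is a wild set. For all computable functions $\Psi_0,\Psi_1,\ldots$
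there is a family $(s_n)_{n\in I}$ with $I=\{n_0<n_1<\cdots\}$ such that
$\Psi_k(ns_n)\notin E_n(p_n)$ whenever $n=n_k$.
\end{lemma}
\begin{proof}
At stage $k$ choose $n_k$ larger than all earlier $n_j$, and larger than every $m$
such that some earlier value $\Psi_j(n_js_{n_j})$ begins with $1m$. The function
$s\mapsto\Psi_k(n_ks)$ and the earlier states do not witness that the wild set is
tame. Let $s_{n_k}$ be a state of that set at which they fail. By the choice of
the later numbers, this failure persists.
\end{proof}

We will attach a finite Kripke model to each $s_n$. The way in which we represent
such models goes back to Medvedev's finite problems \cite{Med62} and to Skvortsova
\cite{Skv88}. Let $K$ be a finite Kripke model with root $\rho$. For $Y\In K$ we
write $Y\Vdash\psi$ if $Y$ is not a chain, or if $Y$ is a chain and
$\max(Y\cup\{\rho\})$ forces $\psi$. This relation is monotone in $Y$ and treats
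$\wedge$ and $\vee$ pointwise. A set that forces $\bot$ forces every formula.
Moreover, $Y\Vdash\psi\to\chi$ holds if and only if every $Y'\supseteq Y$ that
forces $\psi$ also forces $\chi$.

Suppose we are given a family $(s_n)_{n\in I}$, and for each $n\in I$ a model
$K_n$ and a value $\omega_n\in K_n\cup\{*\}$, where $*$ is a new symbol. A
\emph{token} is either a finite set $Y$ of nodes or an \emph{abort token} with
data $r\in\Baire$. We code tokens in $\Baire$ so that the first digit determines
the kind of the token and the set $Y$. A token is \emph{correct for $\psi$ at
$(n,p)$} in the following two cases:
\begin{itemize}
\item it is a set $Y\In K_n$ with $Y\Vdash\psi$ and $\omega_n\notin Y$;
\item it is an abort token with data $r$, and $\omega_n\neq*$ or $r-1\in E_n(p)$.
\end{itemize}
Restriction $t\mapsto t|_k$ leaves sets unchanged. On abort tokens it applies the
restriction map of $E_n$ to $r-1$ and pads the result. It preserves correctness.
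If $A$ is a variable or $\bot$, we put
\[R_A(p):=0F(p)\cup1\bigcup_{n\in I}
  \{\langle\ell,t\rangle:\ell\in L_n(p),\ t\text{ is correct for $A$ at }(n,p)\}.\]
These problems are hereditary, and $G\preceq R_A\preceq R_\bot\preceq F$. We
define $R_\psi$ for compound formulas using $\wedge$, $\vee$ and $\Rightarrow$.
Finally, we say that $z\in2^\IN$ \emph{fits} $n$ if $z=\zero\iff\omega_n=*$.

In the next lemma a machine \emph{returns} a token as soon as it writes the first
digit. The data of abort tokens are always padded, so a returned token is
completed even when an input stream stalls.

\begin{lemma}[Encoding and decoding]
\label{lem:coding}
For every model $K$ and formula $\psi$ there are machines $\enc_\psi$ and
$\dec_\psi$, independent of the choice of the $s_n$, $K_n$ and $\omega_n$, with the
following properties. Every set that $\dec_\psi$ returns, on any input, forces
$\psi$. If $K_n=K$, $\ell\in L_n(p)$ and $z$ fits $n$, then:
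\begin{enumerate}
\item If $t$ is correct for $\psi$ at $(n,p)$, then
      $\enc_\psi(\ell,z,t)\in R_\psi(p)$.
\item Let $x\in R_\psi(p)$. If $\dec_\psi(\ell,z,x)$ returns a token, this token
      is correct for $\psi$ at $(n,p)$. If $\omega_n=*$, it does return a token.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\psi$. Note that the correctness of an abort token does not
depend on the formula.

\emph{Atoms.} Put $\enc_A(\ell,z,t):=1\langle\ell,t\rangle$. On $x=0y$ the decoder
aborts with data $0y$, padded. On $x=1\langle\ell',t\rangle$ it aborts with data
$1\ell'$, padded, if $\ell'$ does not begin with $n$. Otherwise it returns $t$,
unless $t$ is a set that does not force $A$, in which case it diverges.

\emph{Conjunction and disjunction.} For a conjunction, the encoder encodes $t$ for
both conjuncts. The decoder decodes both components in turn. It returns the first
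abort token that occurs, or else the union of the two sets. For a disjunction, the
encoder chooses a disjunct that $t$ forces, or the left one if $t$ is an abort
token. The decoder follows the first digit of $x$.

\emph{Implication.} Let $\enc_{\psi\to\chi}(\ell,z,t)$ be a code of the map that
sends $kx$ to $\enc_\chi(\ell|_k,z,t')$, where $t'$ is found as follows. If $t$ is
an abort token, let $t':=t|_k$. If $t$ is a set $Y$, run $\dec_\psi(\ell|_k,z,x)$
and simultaneously search for a $1$ in $z$. If the run first returns a set $Y'$,
let $t':=Y\cup Y'$. If it first returns an abort token, let $t'$ be that token. If
a $1$ is found first, let $t'$ be the abort token with data $\zero$. For
$x\in R_\psi(\varphi_k(p))$ one of these cases occurs, by (2) and because $z$ fits
$n$. In each case $t'$ is correct for $\chi$ at $(n,\varphi_k(p))$. This proves
(1).

The machine $\dec_{\psi\to\chi}(\ell,z,q)$ runs, for each $Y\Vdash\psi$ in turn,
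\[\dec_\chi\bigl(\ell,z,\Phi_q(\iota\,\enc_\psi(\ell,z,Y))\bigr).\]
It returns the first abort token that occurs. If all runs return sets $Y^+$, it
returns $Z:=\bigcup_{Y\Vdash\psi}(Y^+\setminus Y)$. If $Y\supseteq Z$ and
$Y\Vdash\psi$, then $Y^+\In Y$ and hence $Y\Vdash\chi$. So $Z\Vdash\psi\to\chi$.

Now let $q\in R_{\psi\to\chi}(p)$. If $\omega_n=*$, then every $Y\Vdash\psi$ is a
correct token. So all runs return correct tokens, and (2) follows. If
$\omega_n\neq*$, then all abort tokens are correct. Moreover, if
$\omega_n\notin Y$, then $Y$ is correct, so $Y^+$ is correct and
$\omega_n\notin Y^+$. Hence $\omega_n\notin Z$.
\end{proof}

\begin{proposition}[Wild intervals]
\label{prop:wild}
Suppose there is a wild set. Then $[G,F]$ is uncountable, and there is an
$h\in[G,F]$ such that $[G,h]$ has the free Brouwer algebra on countably many
generators as a subalgebra.
\end{proposition}
\begin{proof}
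For each formula $\theta\notin\IPC$ fix a finite model $K_\theta$ whose root does
not force $\theta$. We apply Lemma~\ref{lem:independent} to the following
functions.
\begin{itemize}
\item For $\theta\notin\IPC$ and $e\in\IN$, the function $\Psi_{\theta,e}(ns)$
      runs $\dec_\theta(n\iota s,\zero,\varphi_e\langle p_s,y_s\rangle)$ for the
      model $K_\theta$. If this aborts with data $r$, it outputs $r-1$.
\item For $j,e\in\IN$, let
      $\Psi_{j,e}(ns):=\varphi_e\langle p_s,1n\iota s\rangle$.
\end{itemize}
Suppose that $n$ is assigned to $(\theta,e)$. Put $K_n:=K_\theta$. If the run in
$\Psi_{\theta,e}(ns_n)$ returns a set $Y$, then $Y\Vdash\theta$. So
$Y\neq\emptyset$, and we choose $\omega_n\in Y$. Otherwise put $\omega_n:=*$. For
the remaining $n\in I$ choose $K_n$ and $\omega_n$ arbitrarily.

We claim that $R_\theta\not\preceq G$ for $\theta\notin\IPC$. Suppose that
$\varphi_e$ is such a reduction, and let $n$ be assigned to $(\theta,e)$. Then
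$x:=\varphi_e\langle p_n,y_{s_n}\rangle\in R_\theta(p_n)$. Put
$\ell:=n\iota s_n$.

If $\omega_n=*$, then $\dec_\theta(\ell,\zero,x)$ returns a correct token by
Lemma~\ref{lem:coding}, and this token is not a set. So
$\Psi_{\theta,e}(ns_n)\in E_n(p_n)$, contrary to the choice of $s_n$. If
$\omega_n\neq*$, then this run returns a set $Y$ with $\omega_n\in Y$ after reading
only finitely many digits of its second argument. So $\dec_\theta(\ell,z,x)$
returns $Y$ for some $z\neq\zero$ as well. This $z$ fits $n$, and
Lemma~\ref{lem:coding} gives the contradiction $\omega_n\notin Y$.

Put $h:=R_\bot$. By Fact~\ref{fact:intervals}, the valuation $A\mapsto R_A$ in
$[G,h]$ gives each formula $\psi$ the value $G\wedge R_\psi$. By the claim, this
is the bottom element only if $\psi\in\IPC$. So the $R_A$, for variables $A$,
generate a free subalgebra.

Finally, for $Z\In\IN$ let $I_Z$ be the set of numbers assigned to pairs $(j,e)$
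with $j\in Z$. Suppose that $j\in Z'\setminus Z$ and that $\varphi_e$ witnesses
$F_{I_Z}\preceq F_{I_{Z'}}$. For the number $n$ assigned to $(j,e)$ we then get
$\Psi_{j,e}(ns_n)\in F_{I_Z}(p_n)\In E_n(p_n)$, which is impossible. So the
$F_{I_Z}$ have pairwise different degrees.
\end{proof}

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
For all $g<f$ in $\WW$ exactly one of the following holds.
\begin{enumerate}
\item $[g,f]$ is countable and isomorphic to $\Up(P)$ for an admissible $P$.
\item $[g,f]$ is uncountable, and for some $h\in[g,f]$ the interval $[g,h]$ has
      the free Brouwer algebra on countably many generators as a subalgebra. In
      particular, $\Th[g,h]=\IPC$ and $\IPC\In\Th[g,f]\In\KC$.
\end{enumerate}
Every non-empty admissible $P$ occurs in {\rm(1)}. If $g=1$ or $f=\infty$, then
{\rm(2)} holds.
\end{theorem}
\begin{proof}
For $f<\infty$, everything except the last sentence follows from
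Propositions~\ref{prop:tame}, \ref{prop:realization} and \ref{prop:wild} together
with Fact~\ref{fact:intervals}. Here $\Up(P)$ is countable because its elements
are finitely generated.

Let $f=\infty$. Take a state $s$ for a hereditary representative $G$ of $g$, and
put $F(p):=\langle G(p)\times\{s''\}\rangle$. Then $s$ and
$t:=\langle p_s,y_s,s'\rangle$ lie in $B$, with $s\trianglelefteq t$ and
$s<_{\rm T}t$. By Proposition~\ref{prop:tame} there is a wild set. So (2) holds
for $[g,F]$, and hence for $[g,\infty]$.

Let $g=1$, $f<\infty$ and $G(p):=\{\zero\}$. Suppose that $\Psi$ witnesses that
the set of all states is tame. By continuity there is a string $\sigma$ such that
the first three digits of $\Psi\langle\sigma p,\zero,\zero\rangle$ do not depend
on $p$. They cannot be $1ni$, since then $\sigma p=\varphi_i(p_n)$ for all $p$. So
we can compute a point of $F(\sigma p)$ from $p$, and restrict it to a point of
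$F(p)$. This contradicts $f>1$.
\end{proof}

In particular, $\Th[1,f]\In\KC$ for all $f>1$. By Fact~\ref{fact:intervals} and
$\Th(\WW)=\KC$ we also obtain $\Th[g,\infty]=\KC$ for all $g<\infty$. So the upper
bound in (2) is attained.

\begin{corollary}[Order structure]
The algebra $\WW$ is not dense and has no atom. It is not elementarily equivalent,
and hence not isomorphic, to the Medvedev algebra $\MM$.
\end{corollary}
\begin{proof}
A one-point order $P$ gives an interval with two elements. Every interval $[1,f]$
with $f>1$ is uncountable, whereas the set of non-computable points is an atom of
$\MM$.
\end{proof}

\begin{corollary}[Medvedev intervals]
Every infinite interval of $\MM$ has an initial segment with theory $\IPC$, and
its own theory is contained in $\KC$.
\end{corollary}
\begin{proof}
Let $[A,C]$ be the interval. We may assume $C\neq\emptyset$, since otherwise we
can replace $C$ by $\{x^{(\omega)}\}$ for some $x\in A$. Put $F(p):=C$ and
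\[G(p):=0C\cup1\{iy:y\in A\text{ and }\varphi_i(\zero)=p\}.\]
The map $H\mapsto H(\zero)$ from $[G,F]$ to $[A,C]$ is monotone. It is onto, as
$p\mapsto\langle G(p)\times D\rangle$ is a preimage of $D$.

Suppose that $H(\zero)$ is Medvedev reducible to $H'(\zero)$. A point of $H'(p)$
yields a point of $G(p)$. This gives either a point of $C$, and hence of $H(p)$,
or an index $i$ with $\varphi_i(\zero)=p$. In the second case we restrict to
$H'(\zero)$, reduce to $H(\zero)$ and restrict along $i$. So $H\preceq H'$, and
the map is an isomorphism. Infinite intervals of $\MM$ are uncountable
\cite{Ter08}, so case (2) of Theorem~\ref{thm:dichotomy} applies.
\end{proof}

\section{Conclusion}

Below every problem that is at least as hard as $\lim''$, and below Ramsey's
theorem for pairs, the algebra $\WW$ is an exact model of intuitionistic logic.
Exact models also occur as initial segments of all its uncountable intervals.

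We have not determined the theory of $[1,f]$ for $f=\LPO$, $\LLPO$ or $\lim'$. For
these problems Theorem~\ref{thm:dichotomy} only places the theory between $\IPC$
and $\KC$. The oracle in Proposition~\ref{prop:criterion} computes $d''$, so it
solves all three problems at every input below $d$, and a different construction
would be needed. Proposition~\ref{prop:NON} shows that the theory can be strictly
larger than $\IPC$ further down. Is $\Th[1,f]=\IPC$ whenever
$\LPO\leq f<\infty$?

\begin{thebibliography}{99}

\bibitem{BG20} V.~Brattka and G.~Gherardi. Weihrauch goes Brouwerian.
\emph{J. Symb. Log.} 85 (2020), 1614--1653. arXiv:1809.00380.

\bibitem{BGP21} V.~Brattka, G.~Gherardi and A.~Pauly. Weihrauch complexity in
computable analysis. In \emph{Handbook of Computability and Complexity in
Analysis}, Springer, 2021, 367--417.

\bibitem{BR17} V.~Brattka and T.~Rakotoniaina. On the uniform computational
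content of Ramsey's theorem. \emph{J. Symb. Log.} 82 (2017), 1278--1316.

\bibitem{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford
University Press, 1997.

\bibitem{Dym76} E.~Z. Dyment. Certain properties of the Medvedev lattice.
\emph{Mat. Sb. (N.S.)} 101(143) (1976), 360--379.

\bibitem{Fri57} R.~M. Friedberg. A criterion for completeness of degrees of
unsolvability. \emph{J. Symb. Log.} 22 (1957), 159--160.

\bibitem{GSSSS26} H.~Ganchev, P.~Shafer, T.~A. Slaman, A.~Sorbi and M.~I. Soskova.
Intuitionism and computing with partial information. arXiv:2605.20841, 2026.

\bibitem{HP13} K.~Higuchi and A.~Pauly. The degree structure of Weihrauch
reducibility. \emph{Log. Methods Comput. Sci.} 9(2:02) (2013), 1--17.

\bibitem{Jan68} V.~A. Jankov. The calculus of the weak ``law of excluded middle''.
\emph{Math. USSR Izv.} 2 (1968), 997--1004.

\bibitem{Kuy13} R.~Kuyper. Natural factors of the Muchnik lattice capturing IPC.
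\emph{Ann. Pure Appl. Logic} 164 (2013). arXiv:1210.6538.

\bibitem{Kuy14} R.~Kuyper. Natural factors of the Medvedev lattice capturing IPC.
\emph{Arch. Math. Logic} 53 (2014). arXiv:1311.2010.

\bibitem{LL76} A.~H. Lachlan and R.~Lebeuf. Countable initial segments of the
degrees of unsolvability. \emph{J. Symb. Log.} 41 (1976), 289--300.

\bibitem{LMPSV} S.~Lempp, J.~S. Miller, A.~Pauly, M.~I. Soskova and M.~Valenti.
Minimal covers in the Weihrauch degrees. arXiv:2311.12676, 2023.

\bibitem{Ler83} M.~Lerman. \emph{Degrees of Unsolvability}. Springer, 1983.

\bibitem{Med62} Yu.~T. Medvedev. Finite problems. \emph{Dokl. Akad. Nauk SSSR} 142
(1962), 1015--1018.

\bibitem{Skv88} E.~Z. Skvortsova. A faithful interpretation of the intuitionistic
propositional calculus by means of an initial segment of the Medvedev lattice.
\emph{Siberian Math. J.} 29 (1988), 133--139.

\bibitem{ST08} A.~Sorbi and S.~A. Terwijn. Intermediate logics and factors of the
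Medvedev lattice. \emph{Ann. Pure Appl. Logic} 155 (2008). arXiv:math/0606494.

\bibitem{ST12} A.~Sorbi and S.~A. Terwijn. Intuitionistic logic and Muchnik
degrees. \emph{Algebra Universalis} 67 (2012), 175--188.

\bibitem{Ter08} S.~A. Terwijn. On the structure of the Medvedev lattice.
\emph{J. Symb. Log.} 73 (2008). arXiv:math/0606529.

\bibitem{Ter12} S.~A. Terwijn. The finite intervals of the Muchnik lattice.
\emph{Trans. Amer. Math. Soc.} 364 (2012), 2521--2538.

\end{thebibliography}

\end{document}
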